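\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\ex}{\mathrm{e}}
\begin{document}
\begin{center}
{\bf NONLINEAR CAUSALITY AND DE SITTER STABILITY\\
IN TOPOLOGICALLY MASSIVE GRAVITY,\\
AND THE TORSIONLESS LIMIT OF ITS GL(3,R) GAUGE FORMULATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3truein
\begin{abstract}
We prove that the nonlinear equations of topologically massive gravity have a well-posed Cauchy problem and propagate causally, for every mass and cosmological constant, and that de Sitter space is globally stable. Local existence and stability extend to minimal massive gravity. We also classify the Riemannian solutions of the $GL(3,R)$ Yang-Mills-Chern-Simons formulation. Its connection equation is exactly topologically massive gravity, but its metric equation removes the graviton when the cosmological term is nonzero.
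\end{abstract}

\section{Introduction}

Einstein gravity in 2+1 dimensions acquires a massive graviton when a Chern-Simons (CS) term is added to its action [1,2]. The field equation of this topologically massive gravity (TMG) is $G_{ab}+\Lambda g_{ab}+\mu^{-1}C_{ab}=0$, where $C_{ab}$ is the Cotton tensor and $\mu\neq0$. Its trace gives $R=6\Lambda$. The traceless Ricci tensor $P_{ab}=R_{ab}-2\Lambda g_{ab}$ then obeys
\begin{equation}
E_{ab}\equiv\varepsilon_a{}^{cd}\nabla_cP_{db}+\mu P_{ab}=0\,. \label{tmg}
\end{equation}
We use signature $(-++)$ and $\varepsilon_{012}=1$. All fields are smooth and all manifolds are connected and oriented.

Gaitan [3] studied a $GL(3,R)$ gauge action with a CS term. He argued that it contains TMG in the torsionless limit, and inferred causality from a wave equation for the Ricci tensor. That wave equation is only a consequence of (\ref{tmg}), and its coefficients depend on the unknown metric. It does not show that given initial data have a solution.

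Other work on TMG treats the Hamiltonian constraints [4], exact solutions [5] and time delays in shock waves [6]. Well-posedness is known for quadratic gravity [7], and for general higher-derivative theories once regularising terms with extra massive modes are added [8]. Stability of de Sitter space is known for the Einstein equations [9]. We know of no proof of either property for the third-order equation (\ref{tmg}) itself.

Section 2 determines how much of TMG the gauge action contains. Section 3 proves existence, uniqueness and causality for TMG, with no symmetry or smallness assumption. Section 4 proves the stability of de Sitter space, and Section 5 treats minimal massive gravity. We borrow from Friedrich [10] the method of evolving frame, connection and curvature as a symmetric hyperbolic system. Obtaining global existence from the expansion is the idea behind [9].

\section{The GL(3,R) gauge formulation in the torsionless limit}

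Up to a constant factor, the action of [3] for a metric $g$ and a $GL(3,R)$ connection $A$ with curvature $F$ is
\begin{equation}
\int d^3x\sqrt{-g}\,\big(-\tfrac14\tr F^{ab}F_{ab}+\lambda^2\big)+\frac m2\int\tr\big(A\wedge dA+\tfrac23A\wedge A\wedge A\big)\,,\label{act}
\end{equation}
with $m\ne0$ and with multipliers that set the torsion to zero. On the Levi-Civita connection, the connection and metric equations ((7) and (8) of [3]) are
\begin{gather}
\nabla_aR_{cb}-\nabla_bR_{ca}-m\,\varepsilon^{de}{}_c\big(g_{bd}R_{ae}-g_{ad}R_{be}-\tfrac23Rg_{bd}g_{ae}\big)=0\,,\label{con}\\
R_{ca}R^c{}_b-RR_{ab}+\tfrac14R^2g_{ab}-\lambda^2g_{ab}=0\,.\label{met}
\end{gather}

\medskip\noindent{\bf Theorem 1.} {\it
(a) Equation (\ref{con}) is equivalent to TMG with $\mu=m$, where $\Lambda$ is an integration constant.

(b) Let $\lambda\neq0$. The solutions of (\ref{con}) and (\ref{met}) are the metrics of constant curvature $\pm\lambda$ and, only if $m^2=9|\lambda|$, the locally squashed $AdS_3$ solutions of TMG with $\Lambda=-m^2/27$.

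(c) For $\lambda=0$ they are the solutions of TMG with $\Lambda=0$ and $P_{ac}P^c{}_b=0$.}

\medskip\noindent{\it Proof.} Put $R_{ab}=P_{ab}+\frac13Rg_{ab}$ in (\ref{con}). The terms in $mR$ cancel. A traceless $P$ satisfies $\varepsilon_{dbc}P^d{}_a+\varepsilon_{adc}P^d{}_b+\varepsilon_{abd}P^d{}_c=0$, so (\ref{con}) becomes
\[
\nabla_aR_{bc}-\nabla_bR_{ac}=m\,\varepsilon_{ab}{}^dP_{dc}\,.
\]
Its trace and the Bianchi identity make $R$ constant. Its dual is then (\ref{tmg}). The steps are reversible, which proves (a).

Equation (\ref{met}) says that $G_{ac}G^c{}_b=\lambda^2g_{ab}$. If $\lambda=0$, then $G$ is nilpotent, so $R=0$ and $G=P$. This gives (c).

If $\lambda\ne0$, then $G$ is diagonalizable with eigenvalues $\pm\lambda$ and orthogonal eigenspaces. Either the eigenvalues are equal and the curvature is constant, or locally $G_{ab}=s(g_{ab}-2\sigma u_au_b)$ with $s=\pm\lambda$ and $u^au_a=\sigma=\pm1$. In the second case $\Lambda=-s/3$ and
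\[
P_{ab}=q\,(g_{ab}-3\sigma u_au_b)\,,\qquad q=2s/3\,.
\]
Chow, Pope and Sezgin [5, Section 3] proved that the TMG solutions of this form with $q\neq0$ are exactly the biaxially squashed geometries, and that $q=\mu^2/9+\Lambda$ on them. Hence $s=m^2/9$. Conversely, for this $s$ those geometries have $G$ of the stated form. $\square$

\medskip
Thus the inclusion of TMG asserted in [3] fails. For the value $R=\pm6|\lambda|\neq0$ chosen there, every solution has $P=0$, and the wave equation for the Ricci tensor holds trivially. The graviton is present in the connection equation (\ref{con}) taken alone, that is, in (\ref{tmg}). We now turn to its dynamics.

\section{The Cauchy problem and causal propagation}

\subsection*{Initial data}

Indices $i,j,k,l$ take the values $1,2$ in an orthonormal spatial frame, and $\varepsilon$ is the matrix $\varepsilon_{ij}$ with $\varepsilon_{12}=1$. We write
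\[
P_{ij}=p_{ij}\,,\qquad P_{0i}=J_i\,,\qquad P_{00}=\rho=\tr p\,,\qquad \Pi=p-\tfrac12(\tr p){\bf 1}\,.
\]
In three dimensions the curvature is fixed by the Schouten tensor $S=P+\frac12\Lambda g$. It equals
\begin{equation}
\hat R_{abcd}=g_{ac}S_{bd}+g_{bd}S_{ac}-g_{ad}S_{bc}-g_{bc}S_{ad}\,.\label{riem}
\end{equation}

Let $\Sigma$ be a spacelike surface with metric $\gamma$, connection $D$, Gauss curvature ${\cal K}$ and second fundamental form $K$. The tangential derivatives of $P$ are
\begin{equation}
\begin{split}
\nabla_kP_{0j}&=D_kJ_j-K_{kl}p_{lj}-\rho K_{kj}\,,\\
\nabla_kP_{ij}&=D_kp_{ij}-K_{ki}J_j-K_{kj}J_i\,.
\end{split}\label{der}
\end{equation}
The Gauss and Codazzi equations, together with $E_{0b}=0$, give the constraints
\begin{gather}
{\cal K}+\det K=\Lambda+\tr p\,,\qquad J=\dv K-d\,\tr K\,,\label{c1}\\
\varepsilon_{kl}(D_kJ_l-K_{kj}p_{jl})+\mu\rho=0\,,\qquad
\varepsilon_{kl}(D_kp_{lj}-K_{kj}J_l)+\mu J_j=0\,.\label{c2}
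\end{gather}
An {\it initial data set} is a solution $(\Sigma,\gamma,K,p,J)$ of (\ref{c1}) and (\ref{c2}). A {\it development} is a globally hyperbolic solution of TMG that has $\Sigma$ as a Cauchy surface and induces these data.

\subsection*{The reduced system}

Use Gaussian coordinates, $g=-dt^2+\gamma(t)$, and a frame $e_0=\partial_t,\,e_1,e_2$ that is parallel along $\partial_t$. Then
\begin{equation}
\nabla_0e_a=0\,,\qquad\nabla_ie_0=K_{ij}e_j\,,\qquad\nabla_ie_j=K_{ij}e_0+\big(\bar\omega(e_i)+w_i\big)\varepsilon_{jk}e_k\,.\label{conn}
\end{equation}
Here $\bar\omega$ is the connection form of a fixed reference metric $\bar\gamma$ on $\Sigma$, in a local $\bar\gamma$-orthonormal frame $\bar e_i$. We regard $e$ as the bundle map $\bar e_i\mapsto e_i$, and we refer all indices $i,j$ to $\bar e_i$. The unknowns $e,K,w,p,J$ are then globally defined tensors on $(\Sigma,\bar\gamma)$. The derivative $D_i$ is the reference derivative $\bar D_{e_i}$ plus an algebraic term in $w_i$. At $t=0$ we take $e=(\bar\gamma^{-1}\gamma)^{-1/2}$, and choose $w$ so that $D$ is the Levi-Civita connection of $\gamma$.

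The reduced system, with $K$ and $p$ symmetric, is
\begin{align}
\partial_te_i&=-K_{ij}e_j\,,\label{r1}\\
\partial_tK&=-K^2+\Lambda{\bf 1}+p-\rho{\bf 1}\,,\label{r2}\\
\partial_tw&=-Kw+\varepsilon J\,,\label{r3}\\
\partial_tp_{ij}&=D_{(i}J_{j)}-\tfrac12(Kp+pK)_{ij}-\rho K_{ij}+\mu(\varepsilon\Pi)_{ij}\,,\label{r4}\\
\partial_tJ_j&=D_ip_{ij}-(\tr K)J_j-K_{ij}J_i\,.\label{r5}
\end{align}
Spatial derivatives occur only in the last two equations. Since
\[
p_{ij}D_{(i}J_{j)}+J_jD_ip_{ij}=D_i(p_{ij}J_j)\,,
\]
the system is symmetric hyperbolic for the sum of the squares of the components. In the direction $e_1$, the pair $(p_{11},J_1)$ has speeds $\pm1$ and the pair $(p_{12},J_2)$ has speeds $\pm1/\sqrt2$. All other speeds are zero. No speed exceeds that of light, whatever the size of the fields.

It remains to show that this system is equivalent to TMG.

\medskip\noindent{\bf Lemma 2.} {\it Every solution of TMG satisfies (\ref{r1})--(\ref{r5}) in this gauge. Conversely, a solution of (\ref{r1})--(\ref{r5}) that starts from an initial data set solves TMG near $t=0$. If $\Sigma$ is closed, it solves TMG on its whole interval of existence.}

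\medskip\noindent{\it Proof.} Take any fields $e,K,w,p,J$ with $e$ invertible, a property that (\ref{r1}) preserves. Define $g$ by making $e_a$ orthonormal, with dual frame $\theta^a$. Define a metric connection $\nabla$ by (\ref{conn}), and use it to define $E_{ab}$. Let $T^a$ be its torsion and put
\[
\Delta^{ab}=R^{ab}(\nabla)-\theta^a\wedge S^b-S^a\wedge\theta^b\,,\qquad S^a=S^a{}_b\theta^b\,,\qquad c_b=E_{0b}\,.
\]
Thus $\Delta$ is the difference between the curvature of $\nabla$ and (\ref{riem}).

Equation (\ref{r1}) says that $T(e_0,e_i)=0$. Given (\ref{r1}), the nonzero components of $R(e_0,e_i)$ are
\[
R_{j00i}=(\partial_tK+K^2)_{ij}\,,\qquad R_{210i}=(\partial_tw+Kw)_i\,.
\]
On the other hand, $\hat R_{j00i}=(\Lambda{\bf 1}+p-\rho{\bf 1})_{ij}$ and $\hat R_{210i}=(\varepsilon J)_i$. So (\ref{r2}) and (\ref{r3}) say that $\Delta(e_0,e_i)=0$. Next, expanding the definition of $E$ gives
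\begin{align*}
E_{ij}&=\varepsilon_{ik}\big(\partial_tp_{kj}-\nabla_kP_{0j}-\mu(\varepsilon p)_{kj}\big)\,,\\
E_{i0}-E_{0i}&=\varepsilon_{ik}\big(\partial_tJ_k-\nabla_lP_{lk}\big)\,.
\end{align*}
By (\ref{der}), equation (\ref{r4}) says that the first bracket is antisymmetric, that is, $E_{ij}\propto\delta_{ij}$. Also $E^a{}_a=0$ identically, because $P$ is symmetric and traceless. Hence (\ref{r4}) and (\ref{r5}) are equivalent to
\begin{equation}
E_{ij}=\tfrac12c_0\delta_{ij}\,,\qquad E_{i0}=c_i\,.\label{Ec}
\end{equation}
This proves the first assertion.

Now assume the reduced system. Write $\approx$ for equality up to terms that are linear and homogeneous in the undifferentiated fields $(T,\Delta,c)$. By (\ref{Ec}), $E\approx0$. The Bianchi identities of $\nabla$ and the symmetry of $S$ give
\[
d^\nabla T^a=\Delta^a{}_b\wedge\theta^b\approx0\,,\qquad
d^\nabla\Delta^{ab}\approx\theta^a\wedge d^\nabla S^b-\theta^b\wedge d^\nabla S^a\approx0\,.
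\]
The last step holds because that three-form is, up to torsion terms, a multiple of $\varepsilon^{cd[a}\nabla_cP_d{}^{b]}=E^{[ab]}$. Contract both identities with $\partial_t$. Since $T$, $\Delta$ and the connection forms all annihilate $\partial_t$, we obtain
\begin{equation}
\partial_tT\approx0\,,\qquad\partial_t\Delta\approx0\,.\label{s1}
\end{equation}

For $c$ we use the divergence of $E$. The Ricci identity gives
\begin{align*}
\varepsilon^{acd}\nabla_a\nabla_cP_{db}&\approx-\tfrac12\varepsilon^{acd}\big(\hat R_{fdac}P^f{}_b+\hat R_{fbac}P_d{}^f\big)\\
&=-\varepsilon^{acd}\big(P_{da}S_{bc}+g_{bc}S_{af}P^f{}_d\big)=0\,.
\end{align*}
Here we used the cyclic identity of $\hat R$, and the symmetry of $P$ and of $SP=P^2+\frac12\Lambda P$. Moreover $\nabla^aP_{ab}=\varepsilon_b{}^{cd}E_{dc}\approx0$. Therefore $\nabla^aE_{ab}\approx0$, which by (\ref{Ec}) reads
\begin{equation}
\partial_tc_0\approx D_ic_i\,,\qquad\partial_tc_j\approx\tfrac12D_jc_0\,.\label{s2}
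\end{equation}

Equations (\ref{s1}) and (\ref{s2}) form a linear homogeneous system. It is symmetric hyperbolic for $|T|^2+|\Delta|^2+c_0^2+2c_ic_i$. At $t=0$ we have $T=0$ by the choice of $w$ and the symmetry of $K$, $\Delta=0$ by (\ref{c1}), and $c=0$ by (\ref{c2}). By uniqueness these fields remain zero. So $\nabla$ is the Levi-Civita connection, $S$ is its Schouten tensor, $R=6\Lambda$ and $E=0$. $\square$

\subsection*{Existence, uniqueness and causality}

We use two standard results.

The first concerns quasilinear symmetric hyperbolic systems [11]. Smooth data have a local smooth solution, which is unique in lens-shaped domains. On a closed surface, the solution depends continuously on the data in $H^s$ for $s\ge3$, and it continues as long as its $C^1$ norm stays bounded.

The second is the gluing construction of Choquet-Bruhat and Geroch [12]. It produces a maximal development from two facts: every data set has a development, and any two developments of a data set extend a common one. The field equations enter it only through these facts and through their local, diffeomorphism invariant character.

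\medskip\noindent{\bf Theorem 3.} {\it Let $\mu\ne0$ and $\Lambda$ be arbitrary.

(a) Every initial data set has a maximal development, unique up to isometry, into which every development embeds. On closed $\Sigma$ the fields $(e,K,w,p,J)$ depend continuously on their initial values in $H^s$, $s\geq3$, on compact intervals of existence.

(b) Propagation is causal. If $O\subset\Sigma$ is open and connected, the domain of dependence of $O$ in any development embeds isometrically in the maximal development of the data on $O$. Its geometry is therefore independent of the data outside $O$.}

\medskip\noindent{\it Proof.} Solve the reduced system near each point of $\Sigma$. By uniqueness, the local solutions join into one on a neighbourhood of $\{0\}\times\Sigma$. By Lemma 2 it solves TMG on a possibly smaller neighbourhood. There $t$ is a time function, so $\Sigma$ is acausal. Its domain of dependence is thus open and globally hyperbolic [13, Ch.~14], and is a development.

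Any two developments admit the gauge (\ref{conn}) near $\Sigma$, with the same initial values. By Lemma 2 both solve the reduced system, so they agree near $\Sigma$. The domain of dependence of $\Sigma$ in that neighbourhood is a common development.

The gluing construction now applies. In it one compares data on spacelike surfaces that touch the boundary of a common development. The additional data $p,J$ agree there by continuity, just as $\gamma$ and $K$ do. Continuous dependence follows from [11]. This proves (a). For (b), the domain of dependence of $O$ is itself a development of the data on $O$, so (a) applies to it. $\square$

\medskip
Theorem 3 also shows that the defect found in Section 2 cannot be cured by changing the quadratic terms of the action. Consider any covariant Lagrangian of degree at most two in $F$, plus a CS term and multipliers for torsion or non-metricity. On Levi-Civita connections its non-CS part is
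\[
\alpha_1P_{ab}P^{ab}+\alpha_2R^2+\alpha_3R+\alpha_4\,.
\]
The Yang-Mills term in (\ref{act}) has $\alpha_1\ne0$.

\medskip\noindent{\bf Corollary 4.} {\it If $\alpha_1\neq0$, then for every $\mu\neq0$ and $\Lambda$ some solution of TMG, with its Levi-Civita connection, is not a stationary point of such an action.}

\medskip\noindent{\it Proof.} A stationary point is in particular stationary under $\delta g=2\phi g$, with $A$ kept Levi-Civita. The CS and multiplier terms do not vary. If $R$ is constant, then $\nabla^aP_{ab}=0$ and the terms with derivatives of $\phi$ integrate to zero. What remains is
\[
\alpha_1P_{ab}P^{ab}+\alpha_2R^2=\alpha_3R+3\alpha_4\,,
\]
so $P_{ab}P^{ab}$ must be constant.

On a flat torus take $J=0$ and constant diagonal $K$ and $p=\Pi\ne0$, with $\det K=\Lambda$ and $\tr K\ne0$. These data satisfy (\ref{c1}) and (\ref{c2}). In their development, (\ref{r4}) gives $\partial_t(P_{ab}P^{ab})=-(\tr K)|\Pi|^2\ne0$ at $t=0$. $\square$

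\section{Global stability of the de Sitter solution}

Let $\Lambda>0$, and choose units with $\Lambda=1$. Let $\Sigma$ be closed. Put $k=K-{\bf 1}$ and $U=(e,k,w,p,J)$, and let $\|\cdot\|_s$ be the $H^s$ norm of $\bar\gamma$. A small $e$ describes a large surface. In these variables the reduced system is
\begin{equation}
\partial_tU=LU+{\cal A}^i\bar D_{e_i}U+B(U,U)\,.\label{sys}
\end{equation}
The ${\cal A}^i$ are constant symmetric matrices and $B$ is a constant bilinear map. Neither contains $\mu$. The linear part is
\begin{equation}
LU=\big(-e,\;-2k+p-\rho{\bf 1},\;-w+\varepsilon J,\;-p-\rho{\bf 1}+\mu\varepsilon\Pi,\;-3J\big)\,.\label{L}
\end{equation}
The derivative term in (\ref{sys}) is quadratic in $U$, because it carries a factor $e$.

\medskip\noindent{\bf Theorem 5.} {\it (a) There is $\delta>0$, depending on $\bar\gamma$ but not on $\mu$, with the following property. Every initial data set with $\|U(0)\|_3\le\delta$ has a solution on $[0,\infty)\times\Sigma$ whose causal geodesics are future complete. There are a smooth metric $\gamma_\infty$ and a smooth symmetric traceless $\Pi_\infty$ such that, in every $C^r$ norm,
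\begin{equation}
\begin{gathered}
g=-dt^2+\ex^{2t}\big(\gamma_\infty+O(\ex^{-t})\big)\,,\\
\Pi=\ex^{-t}\big(\cos\mu t+\varepsilon\sin\mu t\big)\Pi_\infty+O(\ex^{-2t})\,,\qquad\rho,\,J=O(\ex^{-2t})\,.
\end{gathered}\label{asy}
\end{equation}

(b) The data of a round slice of de Sitter space have a neighbourhood in $H^4\times H^3\times H^3\times H^3$, independent of $\mu$, in which every initial data set has a causally geodesically complete maximal development. It behaves as in (\ref{asy}) in both time directions, with $(t,\mu)$ replaced by $(-t,-\mu)$ in the past.}

\medskip\noindent{\it Proof.} In two dimensions $|p-\rho{\bf 1}|=|p|$ and $\langle p,\varepsilon\Pi\rangle=0$. We also have $|k||p|\le|k|^2+\frac14|p|^2$ and $|w||J|\le\frac14|w|^2+|J|^2$. So (\ref{L}) gives
\[
\langle U,LU\rangle\le-|e|^2-|k|^2-\tfrac34|w|^2-\tfrac34|p|^2-2|J|^2\le-\tfrac34|U|^2\,.
\]
As $L$ commutes with $\bar D$, the same bound holds for each $\bar D^nU$.

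Apply $\bar D^n$ to (\ref{sys}) for $n\le s$, multiply by $\bar D^nU$ and integrate. The term with $n+1$ derivatives is integrated by parts, using the symmetry of ${\cal A}^i$. The result, the commutators and the terms from $B$ are all cubic. The Moser product estimates [11] bound them by $C_s\|U\|_{C^1}\|U\|_s^2$. Therefore
\begin{equation}
\frac d{dt}\|U\|_s^2\le2\Big(-\frac34+C_s\|U\|_{C^1}\Big)\|U\|_s^2\,,\label{en}
\end{equation}
with $C_s$ independent of $\mu$.

By the Sobolev inequality, $\|U\|_{C^1}\le C\|U\|_3$. Choose $\delta$ with $CC_3\delta<1/12$, and small enough that $\|U\|_3\le\delta$ implies $|k|<1$. A continuity argument in (\ref{en}) gives $\|U(t)\|_3\le\delta\,\ex^{-2t/3}$. The solution is thus global, and it solves TMG by Lemma 2. Since $\|U\|_{C^1}$ is integrable in time, (\ref{en}) gives $\|U\|_s=O(\ex^{-3t/4})$ for every $s$.

Hence $N=\partial_tU-LU$ is $O(\ex^{-3t/2})$ in every $C^r$. The matrix $L$ is block triangular. Its diagonal blocks on $(e,k,w,\Pi,\rho,J)$ are
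\[
-1,\quad-2,\quad-1,\quad-1+\mu\varepsilon,\quad-3,\quad-3\,.
\]
The only couplings are $(\Pi,\rho)\to k$ and $J\to w$, and they join blocks with different eigenvalues. So $\exp(tL)=O(\ex^{-t})$. Duhamel's formula then gives $U=O(\ex^{-t})$, and in turn $N=O(\ex^{-2t})$.

Integrating $\partial_t\Pi=(-1+\mu\varepsilon)\Pi+O(\ex^{-2t})$ and $\partial_t(\rho,J)=-3(\rho,J)+O(\ex^{-2t})$ gives the second line of (\ref{asy}). For the first line, $\partial_t(\ex^te_i)=-k_{ij}\,\ex^te_j$ with $k=O(\ex^{-t})$. So $\ex^te_i$ converges at the rate $\ex^{-t}$, and the limit is a frame by Liouville's formula.

Consider a future directed causal geodesic with velocity $\dot t\,e_0+v$, so that $|v|\le\dot t$. By (\ref{conn}), $\ddot t=-K(v,v)\le0$. On a bounded interval of affine parameter, its position and velocity therefore stay in a compact set. The geodesic is future complete, which proves (a).

For (b), take $\bar\gamma$ to be the unit round metric. De Sitter space is the solution $e={\bf 1}/\cosh t$, $K=(\tanh t){\bf 1}$, $w=p=J=0$. It has $\|U(t_1)\|_3<\delta/2$ for a large $t_1$. By continuous dependence, nearby data give solutions that reach $t_1$ with $\|U(t_1)\|_3<\delta$, and (a) applies. The energy estimate for the difference from de Sitter space does not involve $\mu$, since $\mu\varepsilon\Pi$ is again a skew term. So the neighbourhood is independent of $\mu$.

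Reversing $t$ changes the signs of $K$, $J$ and $\mu$, and gives the same conclusion in the past. The resulting space-time has compact Cauchy slices. It is causally geodesically complete, hence maximal. $\square$

\medskip
The oscillating term in (\ref{asy}) is the massive graviton. To show that Theorem 5 applies to many non-Einstein solutions, we solve the constraints with a free metric. We use York's method [14] for the divergence equation.

\medskip\noindent{\bf Proposition 6.} {\it Let $\Lambda$ be arbitrary and let $\gamma$ be a metric with ${\cal K}<\Lambda$ on a closed surface. Assume that the genus is at least two, or that $\Sigma=S^2$ and $\gamma$ is invariant under the half-turns about three orthogonal axes. Put $h=\sqrt{\Lambda-{\cal K}}$. Then there is a traceless $\Pi$ such that $K=h\gamma$, $J=-dh$, $p=\Pi$ is an initial data set. Its development is not Einstein unless ${\cal K}$ is constant.}

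\medskip\noindent{\it Proof.} Equations (\ref{c1}) and the first of (\ref{c2}) hold by inspection. Since $\varepsilon_{kl}D_k\Pi_{lj}=\varepsilon_{jk}(\dv\Pi)_k$, the last constraint is
\begin{equation}
\dv\Pi=-(h+\mu\varepsilon)\,dh\,.\label{york}
\end{equation}
Take $\Pi$ to be the traceless part of ${\cal L}_X\gamma$. This gives a self-adjoint elliptic equation for $X$, whose kernel consists of the conformal Killing fields. It is solvable when the right side is orthogonal to them.

In genus at least two there are no such fields. On the sphere the right side is invariant under the half-turns, so it suffices to test it against invariant conformal Killing fields. Such a field is holomorphic and vanishes at the six fixed points. A nonzero holomorphic vector field on $S^2$ has at most two zeros, so the field is zero. Finally, $P=0$ requires $dh=0$. $\square$

\medskip
Return to $\Lambda=1$. On the sphere, the elliptic operator is invertible on invariant vector fields and depends continuously on $\gamma$. So $\Pi\to0$ as $\gamma$ tends to a round metric of radius greater than one. Every small invariant deformation of such a metric therefore gives data covered by Theorem 5(b).

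In genus at least two, take any metric $\bar\gamma$ and set $\gamma=r^2\bar\gamma$. Then $w=0$, $e=O(r^{-1})$, and (\ref{york}) shows that $k,\Pi,J=O(r^{-2})$ in the frame $e_i$. So every metric on such a surface, after a large enough dilation, is the initial metric of a future complete solution of TMG.

\section{Extension to minimal massive gravity}

Put $[X,Y]_{ab}=\varepsilon_a{}^{cd}\varepsilon_b{}^{ef}X_{ce}Y_{df}$, so that $[g,X]=X-g\,\tr X$. Minimal massive gravity (MMG) [15] equates the Cotton tensor to a combination of $g$, $[g,S]$ and $[S,S]$. Suppose that it has a vacuum of constant curvature $\Lambda$, and let $P=S-\frac12\Lambda g$. The field equation becomes
\begin{equation}
E_{ab}\equiv\varepsilon_a{}^{cd}\nabla_cP_{db}+\mu[g,P]_{ab}+\tfrac12\nu[P,P]_{ab}=0\,,\label{mmg}
\end{equation}
with constants $\mu$ and $\nu$. We assume $\mu\neq0$, which excludes only the point where the two vacua merge. TMG is the case $\nu=0$.

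The trace of (\ref{mmg}) is algebraic. It replaces $\rho=\tr p$ by
\[
\rho=f(p,J)=\frac{2\mu\,\tr p+\nu\,(\det p+|J|^2)}{2\mu+\nu\,\tr p}\,.
\]
Put $f^{ij}=\partial f/\partial p_{ij}$ and $f^i=\partial f/\partial J_i$. The constraints are (\ref{c1}) and $E_{0b}=0$.

\medskip\noindent{\bf Theorem 7.} {\it Let $\Sigma$ be closed. Data satisfying these constraints, with $2\mu+\nu\,\tr p\ne0$ and $f^{ij}$ positive definite, have a unique local solution of (\ref{mmg}) in Gaussian gauge. For $\Lambda=1$, Theorem 5 holds for (\ref{mmg}), with $\delta$ and the neighbourhood depending on $\mu$ and $\nu$.}

\medskip\noindent{\it Proof.} Keep (\ref{r1})--(\ref{r3}) with $\rho=f$, so that $E^a{}_a=0$ identically. Replace (\ref{Ec}) by
\[
E_{ij}=\tfrac12c_0\delta_{ij}\,,\qquad E_{i0}=f^{ik}c_k+f^ic_0\,.
\]
Up to terms without derivatives, $E_{i0}=\varepsilon_{ik}(\partial_tJ_k-D_kf)$, and the curls of $p$ and $J$ are $c_k$ and $c_0$. The chain rule for $D_kf$ then gives the principal parts
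\[
\partial_tp_{ij}=D_{(i}J_{j)}+\dots\,,\qquad\partial_tJ_k=f^{ij}D_ip_{jk}+f^iD_iJ_k+\dots
\]
This system is symmetric hyperbolic for $f^{ij}f^{kl}p_{ik}p_{jl}+f^{kl}J_kJ_l$.

The proof of (\ref{s1}) is unchanged, since the algebraic terms in (\ref{mmg}) are symmetric. So is the computation of $\varepsilon^{acd}\nabla_a\nabla_cP_{db}$. The divergence of the algebraic terms is
\[
\varepsilon_b{}^{ef}\big(\varepsilon^{dac}\nabla_aP_{ce}\big)(\mu g+\nu P)_{df}\,.
\]
The first bracket equals $E^d{}_e$ minus a polynomial in the matrix $P$. That polynomial times $\mu g+\nu P$ is symmetric, so it drops out. Thus $\nabla^aE_{ab}\approx0$, and (\ref{s2}) becomes
\[
\partial_tc_0\approx f^{ik}D_ic_k+f^iD_ic_0\,,\qquad\partial_tc_j\approx\tfrac12D_jc_0\,.
\]
This is symmetric hyperbolic for $c_0^2+2f^{ik}c_ic_k$. The constraints propagate, and local existence and uniqueness follow.

Near $U=0$ we have $f=\tr p+O(|U|^2)$ and $[g,P]=P+O(|U|^2)$. The linear part is therefore again (\ref{L}), and every derivative term still carries a factor $e$. The symmetrizer is ${\bf 1}+O(|U|)$, and $|\partial_tU|\le C\|U\|_{C^1}$ for small $U$. So (\ref{en}) holds for the equivalent norms weighted by the symmetrizer. The rest of the proof of Theorem 5 applies as written. $\square$

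\medskip
We do not claim the analogue of Theorem 3(b) for MMG. A perturbation $\delta P_{ab}=\xi_a\xi_b$ is annihilated by the symbol of the curl. It preserves the trace condition when
\[
\big((2\mu+\nu P^c{}_c)\,g^{ab}-\nu P^{ab}\big)\xi_a\xi_b=0\,.
\]
For $\nu\ne0$ this cone differs from the light cone wherever $P$ is not proportional to $g$.

\section{Conclusion}

The causal propagation suggested in [3] holds for the full nonlinear equations of TMG, and hence for the connection equation of the $GL(3,R)$ formulation. Every initial data set has a unique maximal development, and influence is confined to the light cone. For $\Lambda>0$, de Sitter space is globally stable for every value of the mass, and the curvature of the graviton decays as in (\ref{asy}). Stability persists in MMG, although the characteristic cone there depends on the curvature.

The gauge action itself does not reproduce TMG on Levi-Civita connections. For $\lambda\neq0$ its metric equation leaves only the locally homogeneous geometries of Theorem 1. By Corollary 4, no quadratic action with a Ricci-squared term contains all of TMG.

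We have not treated solutions with torsion or non-metricity. Global stability for $\Lambda\le0$ is also left open, since the damping in (\ref{L}) comes from the expansion. For $\Lambda<0$ one would first need boundary conditions at infinity that are compatible with the constraints.

\end{document}
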